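\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title{Subsums of sequences over $\mathbb{F}_p^2$ and $\mathbb{F}_p^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\begin{abstract}
Let $p$ be a prime and let $A$ consist of $p+k$ nonzero vectors of $\F_p^2$, where $0\le k\le p-3$, with fewer than $p$ of them on each line through the origin.
We prove that $A$ has at least $(k+2)p$ subsums, as conjectured by Martin, Peilloux and Wong, and we determine the cases of equality.
We also prove their wider conjecture over $\F_p^m$ for all sequences of length less than $3p$, hence in full for $m\le 3$.
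As an application, the Narkiewicz constant of $\F_p^3$ equals $3p$ for every prime $p$.
The proofs combine the polynomial method with a Wronskian argument in dimension two, and with a vanishing theorem for rational surfaces in dimension three.
\end{abstract}

\maketitle

\section{Introduction}
A basic question in additive combinatorics is how small the set of subsums
$$\Sigma(A)=\{0,a_1\}+\dots+\{0,a_\ell\}$$
of a sequence $A=(a_1,\dots,a_\ell)$ can be.
For nonzero elements of $\F_p$, the Cauchy-Davenport Theorem gives the answer $\min\{p,\ell+1\}$.
Over $\F_p^m$, the terms must be kept from accumulating in a small subspace.
Following Martin, Peilloux and Wong \cite{MPW}, we call a sequence of nonzero vectors \emph{valid} if every subspace of dimension $d\ge1$ contains fewer than $dp$ of its terms.

\medskip
Peng \cite{Pe} proved that the subsums of a valid sequence of length $2p-1$ cover $\F_p^2$.
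For shorter valid sequences, of length $p+k$ with $0\le k\le p-3$, the bound $|\Sigma(A)|\ge(k+2)p$ was conjectured in \cite[Conjecture 1.6]{MPW}.
It was proved there for $k\le1$ and for $k\le\sqrt{p/(2\log p+1)}-1$, and we know of no later improvement.
Our first theorem settles this conjecture.

\begin{theo}
\label{plane}
Let $p$ be a prime, let $k\in[0,p-3]$, and let $A$ be a valid sequence of $p+k$ elements in $\F_p^2$. Then
$$|\Sigma(A)|\ge(k+2)p.$$
Equality holds if and only if some line $W$ through the origin contains $p-1$ terms of $A$, and the other terms are equal up to sign modulo $W$.
\end{theo}

The reason behind this result is that, unless some subspace is almost full, the set
$$M(A)=\F_p^m\smallsetminus\Sigma(A)$$
of \emph{missing sums} obeys a bound which does not involve $p$.

\begin{theo}
\label{spread}
Let $p$ be a prime, let $m\in[1,3]$ and $s\in[1,p]$.
Let $A$ be a sequence of $mp-s$ nonzero elements in $\F_p^m$ such that every subspace of dimension $d\ge1$ contains at most $dp-s$ terms. Then
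$$|M(A)|\le(s-1)^m.$$
\end{theo}

For $m=2$, as many as $(s-1)(s-2)$ sums can be missing (see Section \ref{section : plane}).

\medskip
A wider conjecture, in arbitrary dimension, is made in \cite[Section 4]{MPW}.
For $\ell=qp+k$ with $q\ge1$ and $k\in[0,p-1]$, set
$$g(\ell)=\begin{cases}(k+2)p^q&\text{if }k\le p-3,\\ p^{q+1}-1&\text{if }k=p-2,\\ p^{q+1}&\text{if }k=p-1.\end{cases}$$
The conjecture predicts that a valid sequence of length $\ell$ has at least $g(\ell)$ subsums.
We prove it for $q\le2$, which covers all of its cases in $\F_p^3$.

\begin{theo}
\label{general}
Let $p$ be an odd prime, let $m\ge2$, and let $A$ be a valid sequence of $\ell$ elements in $\F_p^m$, where $p\le\ell<3p$. Then
$$|\Sigma(A)|\ge g(\ell).$$
\end{theo}

The case $s=1$ of Theorem \ref{spread} extends Peng's theorem to dimension three, and this has two consequences.
First, Alon, Linial and Meshulam \cite{ALM} conjectured that the union of $p$ bases of $\F_p^m$ always has a full set of subsums.

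\begin{cor}
\label{bases}
Let $p$ be any prime and let $A$ be the union, with repetitions, of $p$ bases of $\F_p^3$. Then $\Sigma(A)=\F_p^3$.
\end{cor}

Secondly, say that a sequence of nonzero elements in a finite Abelian group $G$ \emph{factors uniquely} if its index set has a partition such that the zero-sum subsets are exactly the unions of parts.
The largest length of such a sequence is the \emph{Narkiewicz constant} $\mathsf N_1(G)$.
It governs the number of algebraic integers with unique factorization in a number field with class group $G$.
Narkiewicz and \'Sliwa \cite{NS} conjectured that $\mathsf N_1(G)$ is the sum of the invariant factors of $G$, which is known in rank at most two \cite{GLP,GPZ}.

\begin{cor}
\label{nark}
For every prime $p$, one has $\mathsf N_1(\F_p^3)=3p$.
\end{cor}

Our starting point is an idea of Balandraud and Girard \cite{BG}.
In geometric terms, they consider a sequence over $\F_p^2$ whose subsums miss a punctured line, and they sort its terms by direction.
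The Combinatorial Nullstellensatz \cite{Al} forces a whole family of top coefficients to vanish, one for each way of discarding a few terms.
Any one of these coefficients may well be zero, but they cannot all be.
We apply the same principle to an arbitrary set of missing sums, and to the directions of an algebraic closure of $\F_p$, so that B\'ezout's Theorem becomes available.

\medskip
Section \ref{section : tools} collects the results we quote.
Section \ref{section : coefficients} reduces our problem, in every dimension, to a statement on top coefficients.
We prove this statement for $m=2$ in Section \ref{section : plane}, which gives an elementary proof of Theorem \ref{plane}.
We prove it for $m=3$ in Section \ref{section : space}, and deduce the other results.
Section \ref{section : conclusion} records what is not settled here.

\section{Some tools}
\label{section : tools}
Throughout, $\K$ is an algebraic closure of $\F_p$.
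Given a subspace $W$, we write $A_W$ for the sequence of terms of $A$ lying in $W$, and $A/W$ for the image of the other terms in the quotient space.

\begin{lem}
\label{basic}
Let $A$ be a sequence of $\ell$ nonzero elements in $\F_p^m$.
\begin{itemize}
\item[$(i)$] For every nonempty $Y\subset\F_p^m$, one has $|Y+\Sigma(A)|\ge\min\{p,|Y|+\ell\}$.
\item[$(ii)$] For every subspace $W$, one has $|\Sigma(A)|\ge|\Sigma(A_W)|\,|\Sigma(A/W)|$.
\end{itemize}
\end{lem}

\begin{proof}
Adding $\{0,a\}$ enlarges a nonempty set unless it is invariant under translation by $a$, in which case it has at least $p$ elements. This gives $(i)$.
For $(ii)$, which also appears in \cite{MPW}, note that each coset of $W$ belonging to $\Sigma(A/W)$ contains a translate of $\Sigma(A_W)$ made of subsums of $A$.
\end{proof}

The equality case of Theorem \ref{plane} uses the following Vosper type result.

\begin{lem}[{\cite[Lemma 2.4]{BG}}]
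\label{vosper}
If a sequence of $\ell\ge1$ nonzero elements in $\F_p$ has exactly $\ell+1<p$ subsums, then its terms are equal up to sign.
\end{lem}

The next two theorems are needed in Section \ref{section : space} only.
In both, $X$ is a smooth projective surface over $\K$, and $D$ is a reduced divisor on $X$ with simple normal crossings.
The first is the logarithmic Cartier isomorphism \cite[Theorem 7.2]{Ka}, in the twisted form given by \cite[Lemma 3.3]{Ha} and the projection formula.

\begin{theo}[Cartier, Katz, Hara]
\label{cartier}
Let $G$ be an integral divisor supported on $D$, and let $F$ be the Frobenius morphism of $X$. For every $j$, the Cartier operator induces an isomorphism
$$\mathcal H^j\bigl(F_*(\Omega_X^\bullet(\log D)(G))\bigr)\simeq\Omega_X^j(\log D)(\lfloor G/p\rfloor).$$
\end{theo}

\begin{theo}[{Kawakami \cite[Theorem 1.1]{Kw}}]
\label{BS}
Suppose that $p>5$ and that $K_X+D$ has Iitaka dimension $-\infty$. Then, for every big integral divisor $\Lambda$,
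$$H^0\bigl(X,\Omega_X^1(\log D)(-\Lambda)\bigr)=0.$$
\end{theo}

\section{Missing sums and top coefficients}
\label{section : coefficients}

\subsection{Polynomials vanishing on the missing sums}
To a vector $u\in\K^m$, we attach the linear form $\lambda_u=u_1X_1+\dots+u_mX_m$.
If $B$ is a sequence of $m(p-1)$ vectors, its \emph{top coefficient} $c(B)$ is the coefficient of $(X_1\cdots X_m)^{p-1}$ in $\prod_{b\in B}\lambda_b$.
Thus $c(B)=0$ if and only if this product lies in the ideal $(X_1^p,\dots,X_m^p)$, a condition which is independent of the choice of coordinates.
We consider the following property.

\medskip
$(\mathrm N_m)$ \emph{Every valid sequence of $mp-1$ elements in $\K^m$ has a subsequence $B$ of length $m(p-1)$ such that $c(B)\ne0$.}

\medskip
Property $(\mathrm N_1)$ is trivial. The next lemma relates top coefficients to missing sums. For $e=0$, it is the usual proof of the Combinatorial Nullstellensatz on the cube.

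\begin{lem}
\label{poly}
Let $A$ be a sequence over $\F_p^m$, and let $A'$ be a subsequence of length $m(p-1)-e$, where $e\in[0,p-1]$.
Then there is a polynomial $P$ of degree at most $e$ which vanishes on $M(A)$, and whose homogeneous part $P_e$ of degree $e$ satisfies
$$e!\,P_e(u)=c(A',\underbrace{u,\dots,u}_{e})\quad\text{for all }u\in\K^m.$$
\end{lem}

\begin{proof}
Write $A'=(a_i)_{i\in J}$, set $\chi(v)=\prod_{t=1}^m(1-v_t^{p-1})$ and
$$P(v)=\sum_{I\subset J}(-1)^{|I|}\,\chi\Bigl(v-\sum_{i\in I}a_i\Bigr).$$
Since $\chi$ vanishes on $\F_p^m\smallsetminus\{0\}$, every summand vanishes on $M(A)$.
The polynomial $P$ is obtained from $\chi$ by taking one finite difference along each $a_i$ with $i\in J$.
Hence $\deg P\le e$ and, writing $\partial_a$ for the derivative along $a$,
$$P_e=(-1)^m\Bigl(\prod_{i\in J}\partial_{a_i}\Bigr)(v_1\cdots v_m)^{p-1}.$$
It follows that $e!\,P_e(u)=\partial_u^eP_e=(-(p-1)!)^m\,c(A',u,\dots,u)$, and Wilson's Theorem ends the proof.
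\end{proof}

\begin{prop}
\label{bezout}
Suppose that $(\mathrm N_m)$ holds, and let $s\in[1,p]$.
Let $A$ be a sequence of $mp-s$ nonzero elements in $\F_p^m$ such that every subspace of dimension $d\ge1$ contains at most $dp-s$ terms.
Then $|M(A)|\le(s-1)^m$.
\end{prop}

\begin{proof}
The terms of $A$ lying in a subspace of $\K^m$ of dimension $d$ span a subspace of $\F_p^m$ of dimension at most $d$.
So the hypothesis also holds for the subspaces of $\K^m$.

Let $u\in\K^m$ be nonzero.
Appending $s-1$ copies of $u$ to $A$ gives a valid sequence of length $mp-1$.
By $(\mathrm N_m)$, it has a subsequence with nonzero top coefficient, which uses $e\le s-1$ of the new terms.
Lemma \ref{poly} yields a polynomial $P$ of degree $e$, vanishing on $M(A)$, with $P_e(u)\ne0$.

If $e=0$ for some $u$, as happens when $s=1$, then $M(A)$ is empty.
Otherwise, multiply each $P$ by the $(s-1-e)$th power of a linear form which does not vanish at $u$.
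This shows that the parts of degree $s-1$ of the polynomials of degree at most $s-1$ vanishing on $M(A)$ have no common zero in $\PP^{m-1}(\K)$.
The same is then true for $m$ general polynomials in this vector space.
They define $m$ hypersurfaces of degree $s-1$ in $\PP^m(\K)$, whose intersection avoids the hyperplane at infinity and is therefore finite.
It contains $M(A)$, and it has at most $(s-1)^m$ points by B\'ezout's Theorem.
\end{proof}

\subsection{The case of arbitrary valid sequences}
A subspace containing too many terms allows us to argue by induction.

\begin{prop}
\label{reduction}
Let $m\ge2$ and suppose that $(\mathrm N_d)$ holds for all $d\le m$.
Let $A$ be a valid sequence of $mp-s$ elements in $\F_p^m$, where $s\in[1,p]$. Then
$$|M(A)|\le\begin{cases}s-1&\text{if }s\le2,\\(s-2)p^{m-1}&\text{if }s\ge3,\end{cases}$$
that is, $|\Sigma(A)|\ge g(mp-s)$.
The inequality is strict if $s\ge3$ and $A$ satisfies the hypothesis of Proposition \ref{bezout}.
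\end{prop}

\begin{proof}
For a nonzero subspace $W$, set $\delta(W)=p\dim W-|A_W|\ge1$.

Suppose first that $\delta(W)\ge s$ for all $W$.
Then $|M(A)|\le(s-1)^m$ by Proposition \ref{bezout}, which settles the case $s\le2$.
Let $s\ge3$. A line containing a term of $A$ has $\delta\le p-1$, so that $s+1\le p$ and
$$(s-1)^2\le(s-2)(s+1)\le(s-2)p.$$
Equality throughout would give $s=3$ and $p=4$. Therefore $(s-1)^m<(s-2)p^{m-1}$.

Otherwise, let $s_1<s$ be the least value of $\delta$, and let $W$ be a subspace of largest dimension at which it is attained.
Then $W\ne\F_p^m$, and $\delta(W')>\delta(W)$ whenever $W'\supsetneq W$. This means that $A/W$ is valid.
Setting $s_2=s-s_1$, the valid sequences $A_W$ and $A/W$ have lengths $p\dim W-s_1$ and $p(m-\dim W)-s_2$.
Their subsums miss proportions at most $(s_1-1)/p$ of $W$ and $(s_2-1)/p$ of $\F_p^m/W$.
Indeed, this follows from Lemma \ref{basic} $(i)$ in dimension one, and from induction on $m$ in higher dimension.
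Lemma \ref{basic} $(ii)$ now gives
$$\frac{|\Sigma(A)|}{p^m}\ge\Bigl(1-\frac{s_1-1}p\Bigr)\Bigl(1-\frac{s_2-1}p\Bigr)\ge1-\frac{s-2}p,$$
as required.
\end{proof}

\section{Sequences over $\F_p^2$}
\label{section : plane}

\subsection{Top coefficients in dimension two}
The Wronskian argument below is in the tradition of R\'edei's work on lacunary polynomials \cite{Re} and of Monsky's work on syzygy gaps \cite{Mo}.

\begin{prop}
\label{N2}
Property $(\mathrm N_2)$ holds for every prime $p$.
\end{prop}

\begin{proof}
Let $Q=\lambda_1\cdots\lambda_{2p-1}$ be the product of the linear forms attached to a valid sequence, so that no $p$th power of a linear form divides $Q$.
There are unique forms $f_1,f_2$ of degree $p-1$ with
$$Q=X_1^pf_1+X_2^pf_2.$$
Suppose that $Q/\lambda_i\in(X_1^p,X_2^p)$ for all $i$.
By uniqueness, every $\lambda_i$ divides $f=\gcd(f_1,f_2)$.
Write $\deg f=p-1-t$, $f_1=fh_1$, $f_2=fh_2$ and
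$$R=Q/f=X_1^ph_1+X_2^ph_2.$$
If $t=0$, then $R$ is the $p$th power of a linear form, which is excluded.
So $h_1$ and $h_2$ are nonzero coprime forms of degree $t$, with $1\le t<p$.

Let $\partial$ be one of the two partial derivatives, and set $w=h_2\,\partial h_1-h_1\,\partial h_2$. Then
$$h_2\,\partial R-R\,\partial h_2=X_1^pw\quad\text{and}\quad R\,\partial h_1-h_1\,\partial R=X_2^pw.$$
Consequently, a linear factor of $R$ of multiplicity $\mu$ divides $w$ at least $\mu-1$ times.
Now $R$ has degree $p+t$, and it has at most $\deg f=p-1-t$ pairwise nonproportional linear factors.
Thus $w$ is divisible by a form of degree at least $2t+1$.
Since $\deg w\le2t-1$, we obtain $w=0$.
By coprimality, $h_1$ divides $\partial h_1$, so that both partial derivatives of $h_1$ vanish.
Euler's identity gives $th_1=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{plane}}
\begin{proof}[Proof of Theorem \ref{plane}]
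The inequality follows from Propositions \ref{reduction} and \ref{N2}, with $s=p-k\ge3$.
The sequences described in the statement clearly attain it.

Now suppose that $|\Sigma(A)|=(k+2)p$.
Let $W$ be a line containing the largest number $n$ of terms.
The last assertion of Proposition \ref{reduction} shows that $n\ge k+1$.
By Lemma \ref{basic},
$$|\Sigma(A)|\ge(n+1)(p+k-n+1)=(k+2)p+(n-k-1)(p-1-n),$$
so that $n\in\{k+1,p-1\}$.

Assume that $n=k+1$, and let $B$ consist of the $p-1$ terms outside $W$.
Every coset of $W$ meets $\Sigma(B)$.
If it does so in $y$ points, then it contains at least $\min\{p,y+k+1\}$ elements of $\Sigma(A)$.
As $k+3\le p$, we must have $y=1$ for every coset, whence $|\Sigma(B)|=p$.
On the other hand, some line contains exactly $b$ terms of $B$ with $1\le b\le n\le p-2$.
Lemma \ref{basic} then gives $|\Sigma(B)|\ge(b+1)(p-b)>p$, a contradiction.

Therefore $n=p-1$ and $\Sigma(A_W)=W$.
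It follows that $|\Sigma(A/W)|=k+2<p$, and Lemma \ref{vosper} completes the proof.
\end{proof}

Let us also justify the comment made after Theorem \ref{spread}.
Fix $s\ge3$, let $p$ be large, and write $2p-s=a+b+c$ with $a,b,c$ as equal as possible.
Take $(1,0)$, $(0,1)$ and $(-1,-1)$ with multiplicities $a$, $b$ and $c$.
A point $(x,y)$ is missing exactly when the complements of $[0,a]-x$, $[0,b]-y$ and $[0,c]$ cover $\F_p$.
These are three arcs of length about $p/3$ and of total length $p+s-3$.
A covering is determined by their cyclic order and by three overlaps with sum $s-3$.
Hence $|M(A)|=2\binom{s-1}2=(s-1)(s-2)$.

\section{Sequences over $\F_p^3$}
\label{section : space}

In this section, we prove $(\mathrm N_3)$ by reading top coefficients as values of the Cartier operator on a rational surface.
Deducing the surjectivity of this operator from the vanishing of a cohomology group of logarithmic forms is a known technique, see in particular \cite{Ha}.

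\subsection{The surface attached to a sequence}
Let $\lambda_1,\dots,\lambda_{3p-1}$ be the linear forms attached to a valid sequence in $\K^3$.
They define lines in $\PP^2(\K)$, with multiplicities.
Choose a further line $L_0$ which contains no intersection point of two distinct lines among these.
After a change of coordinates, $L_0$ is given by $X_3=0$.

Let $\mathcal A$ be the set of all these lines, including $L_0$, and set
$$Q=X_3\,\lambda_1\cdots\lambda_{3p-1}.$$
A \emph{vertex} is a point lying on at least two lines of $\mathcal A$.
We denote by $n_L$ and $n_v$ the multiplicities of $Q$ along a line $L$ and at a vertex $v$.
By validity,
$$\sum_{L\in\mathcal A}n_L=3p,\qquad 1\le n_L\le p-1,\qquad n_v=\sum_{L\ni v}n_L\le2p-1.$$
A vertex $v$ is \emph{heavy} if $n_v\ge p+1$. No vertex on $L_0$ is heavy.

Let $\pi\colon X\to\PP^2$ be the blow-up of all the vertices.
We write $E_v$ for the exceptional curves, $\widetilde L$ for the strict transform of $L$, and $H=\pi^*L_0$.
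Let
$$\Delta=\pi^*\mathrm{div}(Q)=\sum_Ln_L\widetilde L+\sum_vn_vE_v,$$
and let $D$ be the reduced divisor with the same support.
It has simple normal crossings, and all its components are projective lines.
Finally, let $E'$ be the sum of the $E_v$ over the heavy vertices, let $E''$ be the sum of the other $E_v$, and set $\Lambda=3H-E'$. Then
\begin{equation}
\label{classes}
\lceil\Delta/p\rceil=D+E'\quad\text{and}\quad K_X+\Lambda\sim E''.
\end{equation}
Moreover, $p\Lambda\sim\Delta-pE'\ge H$, so that $\Lambda$ is big.

\subsection{Preliminary results}
The first lemma is a standard fact on arrangements (compare \cite{ESV}), whose short proof we include.

\begin{lem}
\label{logforms}
One has $H^1(X,\Omega_X^1(\log D))=0$, and $H^0(X,\Omega_X^2(\log D))$ is spanned by the forms
$$\eta_{ij}=d\log(\lambda_i/X_3)\wedge d\log(\lambda_j/X_3),\qquad i\ne j.$$
\end{lem}

\begin{proof}
With $C$ running over the components of $D$, the residue sequence yields the exact sequence
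$$\bigoplus_CH^0(\OO_C)\to H^1(\Omega_X^1)\to H^1(\Omega_X^1(\log D))\to\bigoplus_CH^1(\OO_C)=0.$$
The first map is given by the classes of the curves $C$.
It is onto, since $H^1(\Omega_X^1)$ is spanned by the classes of $H$ and of the $E_v$.
This proves the first claim.

A logarithmic $2$-form $\eta$ has a residue on each $C$, which is a $1$-form with at most simple poles at the nodes of $D$.
It thus has a double residue at each node, well defined up to sign.
Computed on a fixed $E_v$, these double residues add up to zero.
Suppose that $\lambda_i$ and $\lambda_j$ define distinct lines, meeting at $v$.
Then $\eta_{ij}$ has residue $\pm d\log(\lambda_i/\lambda_j)$ on $E_v$, and residue zero on $E_{v'}$ for every other vertex $v'\notin L_0$.
After subtracting a linear combination of the $\eta_{ij}$, we may therefore assume that $\eta$ has residue zero on $E_v$ for all $v\notin L_0$.

A $1$-form on $\PP^1$ with at most one pole, which is simple, is zero.
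Hence the residues of $\eta$ vanish, in turn, on the curves $\widetilde L$ with $L\ne L_0$, on the curves $E_v$ with $v\in L_0$, and on $\widetilde L_0$.
So $\eta\in H^0(X,\Omega_X^2)=0$.
\end{proof}

The second lemma is the vanishing result we need. Theorem \ref{BS} need not apply to $D$ itself, but it applies to the part of $D$ along which poles can occur.

\begin{lem}
\label{vanishing}
One has $H^0(X,\Omega_X^1(\log D)(-\Lambda))=0$.
\end{lem}

\begin{proof}
Suppose that $\omega$ is a nonzero section.
Its residue on a component $C$ of $D$ is a section of $\OO_C(-\Lambda)$.
Let $D_0$ be the sum of the components on which this residue is nonzero.
Then $\omega$ is a section of $\Omega_X^1(\log D_0)(-\Lambda)$, and $\Lambda\cdot C\le0$ for every component $C$ of $D_0$.

\smallskip
\textbf{Case 1: $p>5$.}

\smallskip
Let $\Lambda=P+N$ be the Zariski decomposition of the big divisor $\Lambda$.
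Thus $P$ is nef with $P^2>0$, and $N$ is effective with all its components orthogonal to $P$.
Every irreducible curve $C$ with $\Lambda\cdot C\le0$ satisfies $P\cdot C=0$.
Indeed, either $C$ is a component of $N$, or $N\cdot C\ge0$ and then $0\le P\cdot C\le\Lambda\cdot C$.

This applies to the components of $D_0$, and also to those of $E''$, which are orthogonal to $\Lambda$. By \eqref{classes},
$$(K_X+D_0)\cdot P=-\Lambda\cdot P=-P^2<0.$$
As $P$ is nef, no positive multiple of $K_X+D_0$ has a nonzero section.
Theorem \ref{BS}, applied to $D_0$, now gives $\omega=0$, a contradiction.

\smallskip
\textbf{Case 2: $p\le5$.}

\smallskip
Let $\mathcal A_0$ be the set of lines $L$ such that $\widetilde L$ is a component of $D_0$.
Away from the vertices, $\omega$ is a section of $\Omega^1_{\PP^2}(\log\mathcal A_0)(-3)$.
This sheaf is locally free near any point lying on at most two lines of $\mathcal A_0$.
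So $\omega$ extends across such points, and its residues are regular there.
In particular $\mathcal A_0$ is nonempty, because $H^0(\Omega^1_{\PP^2}(-3))=0$.

Let $L\in\mathcal A_0$.
The residue of $\omega$ on $L$ is a nonzero rational section of $\OO_L(-3)$, whose poles are simple and lie at heavy vertices.
Consequently, $L$ contains at least three heavy vertices, each of which lies on at least three lines of $\mathcal A_0$.
This gives $|\mathcal A_0|\ge7$ and $L\ne L_0$.
Counting the lines through these three vertices with multiplicity, we also obtain
$$3(p+1)-2n_L\le3p-1,$$
that is, $n_L\ge2$.
Therefore $14\le2|\mathcal A_0|\le3p-1$, which forces $p=5$ and $|\mathcal A_0|=7$.
Each line of $\mathcal A_0$ then meets the six others in three triple points, so that $\mathcal A_0$ is the Fano configuration.
This configuration exists only in characteristic two, a contradiction.
\end{proof}

\begin{prop}
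\label{N3}
Property $(\mathrm N_3)$ holds for every prime $p$.
\end{prop}

\begin{proof}
Set $f=Q/X_3^{3p}$ and $G=3pH-\Delta=-\mathrm{div}(f)$, and consider the complex
$$\mathcal K^\bullet=\Omega_X^\bullet(\log D)(G)=f\cdot\Omega_X^\bullet(\log D),$$
with the usual differential.
By \eqref{classes}, one has $\lfloor G/p\rfloor=\Lambda-D$.
Theorem \ref{cartier} thus identifies the cohomology sheaves of $F_*\mathcal K^\bullet$ in degrees one and two with
$$\mathcal H^1\simeq\Omega_X^1(\log D)(\Lambda-D)\quad\text{and}\quad\mathcal H^2\simeq\OO_X(K_X+\Lambda)\simeq\OO_X(E'').$$
The Cartier operator on global sections of $\mathcal K^2$ is the composite
$$H^0(X,\mathcal K^2)\longrightarrow\mathbb H^2(X,\mathcal K^\bullet)\longrightarrow H^0(X,\mathcal H^2),$$
where the arrows are edge maps of the two hypercohomology spectral sequences.

The first arrow is onto, because $H^2(X,\mathcal K^0)\simeq H^2(X,\OO_X)=0$ and, by Lemma \ref{logforms}, $H^1(X,\mathcal K^1)=0$.
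Since $X$ is a surface, the cokernel of the second arrow embeds in $H^2(X,\mathcal H^1)$.
By Serre duality, this space is dual to $H^0(X,\Omega_X^1(\log D)(-\Lambda))$, which is zero by Lemma \ref{vanishing}.
So the composite is onto, and its target is nonzero as $E''$ is effective.

By Lemma \ref{logforms}, some form $f\eta_{ij}$ is therefore not killed by the Cartier operator.
In the affine coordinates $x=X_1/X_3$ and $y=X_2/X_3$, this form is a constant multiple of
$$R(x,y,1)\,dx\wedge dy,\quad\text{where}\quad R=\prod_{t\ne i,j}\lambda_t.$$
The Cartier operator kills $x^ay^b\,dx\wedge dy$ unless $a\equiv b\equiv-1\pmod p$.
As $R$ has degree $3p-3$, the only such monomial which can occur is $(xy)^{p-1}$.
Hence the coefficient of $(X_1X_2X_3)^{p-1}$ in $R$ is nonzero.
\end{proof}

\subsection{Proofs of Theorems \ref{spread} and \ref{general}}
Theorem \ref{spread} follows from Propositions \ref{bezout}, \ref{N2} and \ref{N3}.
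For Theorem \ref{general}, it only remains to lower the dimension of the ambient space.

\begin{proof}[Proof of Theorem \ref{general}]
Let $q=\lfloor\ell/p\rfloor\in\{1,2\}$. Validity gives $m\ge q+1$.
We use induction on $m$, the case $m=q+1$ being Proposition \ref{reduction}.
Let $m\ge q+2$.

Suppose first that a subspace $W$ of dimension $q+1$ contains $qp+a$ terms, with $a\ge0$, and let $b$ be the number of other terms.
If $b=0$, then Proposition \ref{reduction} applies in $W$.
If $b\ge1$, then $a\le p-2$ because $a+b\le p-1$.
Proposition \ref{reduction} and Lemma \ref{basic} yield
$$|\Sigma(A)|\ge(b+1)\bigl((a+2)p^q-1\bigr)\ge(a+b+2)p^q\ge g(\ell).$$

We may thus assume that every subspace of dimension $q+1$ contains fewer than $qp$ terms.
It suffices to find a line $W$ which contains no term, and which lies in no plane containing $p$ or more terms.
Indeed, $A/W$ is then valid of length $\ell$, and $|\Sigma(A)|\ge|\Sigma(A/W)|\ge g(\ell)$ by induction.

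For $q=1$, any line containing no term will do, and there is one since $p^2+p+1>\ell$.
Let $q=2$.
By validity, a plane with at least $p$ terms contains at least $p-1$ pairs of linearly independent terms, and at most $p-1$ lines containing no term.
Each independent pair lies in only one plane.
So the number of excluded lines is at most
$$\ell+\binom\ell2\le\binom{3p}2<p^3+p^2+p+1,$$
where we used $p\ge3$. Since $m\ge4$, a suitable line exists.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{bases} and \ref{nark}]
We prove the analogues of both statements in $\F_p^m$ by induction on $m\le3$, the case $m=0$ being trivial.
Let $A$ have at least $mp-1$ terms, all nonzero.
Choose a nonzero subspace $W$ of least dimension $d$ such that $|A_W|\ge dp-1$.
Any $dp-1$ terms of $A_W$ form a valid sequence, so their subsums cover $W$ by Theorem \ref{spread}.

If $A$ is a union of $p$ bases, then $A/W$ contains a union of $p$ bases of $\F_p^m/W$.
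Induction and Lemma \ref{basic} $(ii)$ give $\Sigma(A)=\F_p^m$.

Now let $A$ factor uniquely, and suppose that $|A_W|\ge dp+1$.
Take a term $a_i\in W$.
As $-a_i$ is a subsum of the other terms of $A_W$, the part containing $i$ indexes terms of $W$ only.
Since $a_i\ne0$, this part has another index $j$.
But $-a_i$ is still a subsum of $A_W$ once $a_i$ and $a_j$ are deleted.
Some zero-sum subset therefore contains $i$ and not $j$, a contradiction. Hence $|A_W|\le dp$.

Every zero-sum subset of $A/W$ extends, by terms of $A_W$, to a zero-sum subset of $A$.
So $A/W$ factors uniquely, its parts being the nonempty traces of the parts of $A$.
By induction, $|A|\le dp+(m-d)p=mp$.
This length is attained by repeating each vector of a basis $p$ times.
\end{proof}

\section{A concluding remark}
\label{section : conclusion}

The wider conjecture of \cite{MPW} is not settled here for lengths $\ell\ge3p$.
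However, Section \ref{section : coefficients} does not depend on the dimension.
Properties $(\mathrm N_d)$ for $d\le m$ would give the conjectured bound for every valid sequence of length at least $(m-1)p$ in $\F_p^m$, as well as both corollaries in dimension $m$.
To prove $(\mathrm N_m)$ for $m\ge4$ by our method, one would need a higher-dimensional substitute for Lemma \ref{vanishing}, whose proof relies on the geometry of surfaces.

\begin{thebibliography}{99}

\bibitem{Al} N. Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab. Comput. \textbf{8} (1999), 7--29.

\bibitem{ALM} N. Alon, N. Linial and R. Meshulam, \emph{Additive bases of vector spaces over prime fields}, J. Combin. Theory Ser. A \textbf{57} (1991), 203--210.

\bibitem{BG} \'E. Balandraud and B. Girard, \emph{A Nullstellensatz for sequences over $\F_p$}, Combinatorica \textbf{34} (2014), 657--688; arXiv:1204.0373.

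\bibitem{ESV} H. Esnault, V. Schechtman and E. Viehweg, \emph{Cohomology of local systems on the complement of hyperplanes}, Invent. Math. \textbf{109} (1992), 557--561.

\bibitem{GLP} W. Gao, Y. Li and J. Peng, \emph{A quantitative aspect of non-unique factorizations: the Narkiewicz constants II}, Colloq. Math. \textbf{124} (2011), 205--218.

\bibitem{GPZ} W. Gao, J. Peng and Q. Zhong, \emph{A quantitative aspect of non-unique factorizations: the Narkiewicz constants III}, Acta Arith. \textbf{158} (2013), 271--285.

\bibitem{Ha} N. Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. \textbf{120} (1998), 981--996.

\bibitem{Ka} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem{Kw} T. Kawakami, \emph{Bogomolov-Sommese vanishing and liftability for surface pairs in positive characteristic}, Adv. Math. \textbf{409} (2022), 108640.

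\bibitem{MPW} G. Martin, A. Peilloux and E. B. Wong, \emph{Lower bounds for sumsets of multisets in $\mathbb Z_p^2$}, arXiv:1107.4392.

\bibitem{Mo} P. Monsky, \emph{Mason's theorem and syzygy gaps}, J. Algebra \textbf{303} (2006), 373--381.

\bibitem{NS} W. Narkiewicz and J. \'Sliwa, \emph{Finite abelian groups and factorization problems II}, Colloq. Math. \textbf{46} (1982), 115--122.

\bibitem{Pe} C. Peng, \emph{Addition theorems in elementary abelian groups I}, J. Number Theory \textbf{27} (1987), 46--57.

\bibitem{Re} L. R\'edei, \emph{Lacunary polynomials over finite fields}, North-Holland, Amsterdam, 1973.

\end{thebibliography}

\end{document}
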